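\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\rs}{\widehat{\mathbb C}}
\newcommand{\bdry}{\partial}
\newcommand{\cl}{\overline}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill\rule{2mm}{2.5mm}\medskip}

\begin{document}

\title{A short proof of Pilgrim's theorem on Jordan Fatou components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Pilgrim: if a critically finite
rational map has exactly two critical points and is not conjugate to a
polynomial, then all of its Fatou components are Jordan domains. The
proof counts the points of a superattracting cycle in the complementary
components of one Fatou component.
\end{abstract}

\section{Introduction}

Let $f$ be a rational map of the Riemann sphere $\rs$, of degree
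$d\geq 2$. The {\it Fatou set} $F(f)$ is the largest open set on which
the iterates of $f$ form a normal family, and the {\it Julia set} $J(f)$
is its complement. The points $f^n(c)$, with $c$ critical and $n\geq 1$,
are called {\it postcritical}, and $f$ is {\it critically finite} if
there are finitely many of them. A Jordan curve in $\rs$ has two
complementary components, its {\it sides}. A {\it Jordan domain} is a
side of a Jordan curve.

We give a new proof of the main theorem of \cite{P}.

\begin{thm}[Pilgrim]
\label{thm:main}
Suppose that $f$ is critically finite and has exactly two distinct
critical points. Then one and only one of the following is true.
\begin{itemize}
\item The map $f$ is conjugate to $z^d$, and $J(f)$ is a Jordan curve.
\item The map $f$ is conjugate to $z^d+c$ with $c\neq 0$. The basin of
infinity is not a Jordan domain, and every other Fatou component is one.
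\item The map $f$ is conjugate to no polynomial, and all of its Fatou
components are Jordan domains.
\end{itemize}
\end{thm}

It follows quickly from a statement about a single component.

\begin{thm}
\label{thm:key}
Let $f$ be as in Theorem \ref{thm:main}, with critical values $v$ and
$w$. If $v$ is periodic of period $p\geq 2$, then the Fatou component
$\Omega$ containing $v$ is a Jordan domain, and $w\notin\cl\Omega$.
\end{thm}

Certain quadratic maps were treated earlier by Rees
\cite[Section 5.4]{R}; see the discussion in \cite{P}. The only proof of
the full theorem known to us is Pilgrim's, and we keep two intermediate
goals from it. The first is that the rest of the cycle of $v$ lies in one
component $W$ of $\rs-\cl\Omega$, and the second is that $w\in W$
\cite[Propositions 3.6 and 4.1]{P}. The use of expansion for the second
goal, and of Montel's theorem to finish, is also his. Pilgrim follows
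sequences of oriented, outermost lifts of Jordan curves, and proves six
propositions about their changes of orientation. He then runs two
inductions around the cycle. One of them, with a lemma on boundaries of
preimages, produces an invariant curve of degree one.

We replace all of this by two observations. First, a domain containing a
critical value has connected preimage, and that preimage contains equally
many points of the cycle. This gives the first goal by a count, and it
also gives the final step. Second, if $w\notin W$, then {\it every}
Jordan curve in $J(f)$ which separates the cycle has a degree one lift
which does the same. Expansion forbids this, and no invariant curve has
to be found. The second observation is modelled on the familiar argument
that a rational map has no Levy cycle; see \cite{T} for that notion.

Section \ref{sec:background} collects classical facts, essentially the
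same ones that are used in \cite{P}. Section \ref{sec:curves} contains
the new argument. The theorems are deduced in Section \ref{sec:proofs},
and Section \ref{sec:examples} comments on the hypotheses.

\section{Background}
\label{sec:background}

\subsection{Critically finite maps}

For the following standard facts see \cite[\S\S 14, 16, 19]{M1}, in
particular Theorems 19.6 and 19.7, and \cite[Section 3]{BLM}.

\begin{prop}
\label{prop:standard}
Let $f$ be critically finite.
\begin{enumerate}
\item Each Fatou component is mapped by some iterate onto a component
which meets a superattracting cycle. Distinct points of such a cycle lie
in distinct Fatou components.
\item $J(f)$ is connected and locally connected.
\item There are $\lambda>1$, a neighborhood $N$ of $J(f)$ with
$f^{-1}(N)\subset N$, and a conformal metric on $N$ (the orbifold metric)
in which $f$ stretches each path in $f^{-1}(N)$ by a factor of at least
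$\lambda$. This metric dominates the spherical one, and is smooth except
for cone points at postcritical points.
\end{enumerate}
\end{prop}

We use expansion in the following form.

\begin{prop}[Shrinking]
\label{prop:shrink}
Let $f$ be critically finite, and let $\gamma_0,\gamma_1,\dots$ be Jordan
curves in $J(f)$ such that $f^n$ maps $\gamma_n$ homeomorphically onto
$\gamma_0$. Then the spherical diameter of $\gamma_n$ tends to zero.
\end{prop}

\pf Cover $\gamma_0$ by finitely many small round discs $B\subset N$,
each with no postcritical point except possibly its center. Let $L$ bound
the orbifold lengths of their radii. A component of $f^{-n}(B)$ contains
just one preimage of the center and is a union of lifts of radii, so its
diameter is at most $2L\lambda^{-n}$. Cut $\gamma_0$ into $m$ arcs, each
inside one of the discs. Then $\gamma_n$ consists of $m$ arcs, each of
diameter at most $2L\lambda^{-n}$.
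\qed

\subsection{Riemann mappings and holes}

The next theorem is classical; see \cite[\S 61.II, Theorem 4]{K} and
\cite[\S 17]{M1}. Here $\Delta$ is the open unit disc.

\begin{thm}[Carath\'eodory, Torhorst]
\label{thm:CT}
Let $M\subset\rs$ be a locally connected continuum with more than one
point, and let $W$ be a component of $\rs-M$. Then $W$ is simply
connected and $\bdry W$ is a locally connected continuum. A Riemann map
$\Delta\to W$ extends continuously to $\cl\Delta$, and the extension is
constant on no arc of $\bdry\Delta$.
\end{thm}

A {\it hole} of a Fatou component $V$ is a component of $\rs-\cl V$. Its
boundary lies in $\bdry V\subset J(f)$. The following is also classical
(compare \cite[Proposition 2.5]{P}).

\begin{prop}
\label{prop:holes}
If $f$ is critically finite, each hole $W$ of a Fatou component $V$ is a
Jordan domain.
\end{prop}

\pf Apply Theorem \ref{thm:CT} first with $M=J(f)$ and then with
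$M=\bdry V$. This gives a continuous extension
$\phi:\cl\Delta\to\cl W$ of a Riemann map, and we must show that it is
injective on $\bdry\Delta$. If two radii end at points with the same
image $x$, then their images form a Jordan curve in $W\cup\{x\}$. One
side $S$ of this curve misses $V$, so $\cl S\cap\bdry V=\{x\}$. The two
sectors between the radii map into different sides. The circular arc of
the sector which maps into $S$ is therefore sent to $x$, contrary to
Theorem \ref{thm:CT}.
\qed

\subsection{Preimages of domains}

Suppose that $f$ has exactly two critical points. By the
Riemann--Hurwitz formula both have local degree $d$. So there are two
critical values, each with a single preimage, and $f$ becomes $z^d$ after
M\"obius changes of coordinate in the domain and in the range. For the
next proposition compare \cite[Proposition 2.8]{P} and
\cite[Lemma 3.4]{M2}.

\begin{prop}
\label{prop:preimages}
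Let $f$ have exactly two critical points.
\begin{enumerate}
\item If a connected open set $X$ contains a critical value, then
$f^{-1}(X)$ is connected.
\item Let $D$ be a Jordan domain such that $\cl D$ contains at most one
critical value. Then each component $D'$ of $f^{-1}(D)$ is a Jordan
domain. If $D$ itself contains no critical value, then
$f:\cl{D'}\to\cl D$ is a homeomorphism.
\end{enumerate}
\end{prop}

\pf Each component of $f^{-1}(X)$ maps onto $X$, so it contains the only
preimage of the critical value. This proves Part 1.

For Part 2, take $f(z)=z^d$ and $\infty\notin\cl D$. If $0\in D$, then
$\bdry D$ winds once around $0$, so its preimage is a single Jordan
curve, bounding $f^{-1}(D)$. Otherwise $\cl D-\{0\}$ is simply connected,
and each of the $d$ branches of $z^{1/d}$ on it extends to an embedding
of $\cl D$.
\qed

\section{Jordan curves and the critical cycle}
\label{sec:curves}

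\noindent{\bf Convention:} In this section $f$, $v$, $w$, $p$ and
$\Omega$ are as in Theorem \ref{thm:key}, and ``hole'' means hole of
$\Omega$.
\medskip

\noindent{\bf Notation:} Let $Z$ be the cycle of $v$. It is
superattracting, since the only preimage of $v$ is a critical point. For
$X\subset\rs$, write $n(X)$ for the number of points of $Z$ in $X$. Since
$f$ permutes $Z$,
\begin{equation}
\label{eq:count}
n(f^{-1}(X))=n(X).
\end{equation}
Call a hole {\it occupied} if it meets $Z$. The holes contain exactly
$p-1\geq 1$ points of $Z$, namely all but $v$. Note that a connected open
set which misses $\Omega$ also misses $\cl\Omega$, and so lies in a hole.

\begin{prop}[First exit]
\label{prop:exit}
Let $S$ be a side of a Jordan curve in $J(f)$. If $S$ contains a critical
value but not all of $Z$, then for some $k\geq 1$ the whole set
$f^{-k}(S)$ lies in one hole.
\end{prop}

\pf Take the least $k\geq 1$ with $f^k(v)\notin S$. The set $S$ contains
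a critical value, and $f^{-j}(S)$ contains $v$ for $0<j<k$. Applying Part
1 of Proposition \ref{prop:preimages} $k$ times, we see that $f^{-k}(S)$
is connected. The Fatou component $f^k(\Omega)$ misses $\bdry S$ and has
a point outside $S$, so it misses $S$. Hence $f^{-k}(S)$ misses $\Omega$.
\qed

\begin{prop}[One occupied hole]
\label{prop:one}
Exactly one hole is occupied.
\end{prop}

\pf Let $W$ be an occupied hole. By Proposition \ref{prop:holes},
$\bdry W$ is a Jordan curve in $J(f)$. Its other side $S$ contains $v$,
and $n(S)=p-n(W)<p$. By Proposition \ref{prop:exit} and
(\ref{eq:count}), some hole contains at least $p-n(W)$ points of $Z$.
The holes other than $W$ contain only $p-1-n(W)$ such points between
them, so that hole is $W$. Thus $n(W)\geq p/2$. As only $p-1$ points are
available, two different holes cannot both satisfy this inequality.
\qed

\begin{prop}[The other critical value]
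\label{prop:w}
The occupied hole $W$ contains $w$.
\end{prop}

\pf Suppose that $w\notin W$. Call a Jordan curve in $J(f)$
{\it separating} if both of its sides meet $Z$. The curve $\bdry W$ is
an example.

Let $\gamma$ be any separating curve, and let $D$ be the side which does
not contain $v$. Then $D$ misses $\Omega$ and meets $Z$, so $D\subset W$.
Hence $w\notin D$, and also $v\notin\cl D$. By Part 2 of Proposition
\ref{prop:preimages}, each component of $f^{-1}(D)$ is bounded by a
Jordan curve which maps homeomorphically onto $\gamma$. By
(\ref{eq:count}), these components together contain some but not all of
$Z$. So one of their boundary curves is separating.

Repeating this step, we obtain separating curves $\gamma_0,\gamma_1,\dots$
such that $f^n$ maps $\gamma_n$ homeomorphically onto $\gamma_0$. By
Proposition \ref{prop:shrink} their diameters tend to zero. But $Z$ is at
positive distance from $J(f)$. A small enough curve in $J(f)$ therefore
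lies in a round disc which misses $Z$, and is not separating. This is a
contradiction.
\qed

\section{Proofs of the theorems}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:key}}

Let $W$ be the occupied hole. It contains $w$ and not $v$, so by
Proposition \ref{prop:exit} some $f^{-k}(W)$, $k\geq 1$, lies in one
hole. That hole is occupied, by (\ref{eq:count}). Hence
$f^{-k}(W)\subset W$, which says that $f^k$ maps $\rs-W$ into itself.

On the Jordan domain $\rs-\cl W$ the iterates of $f^k$ thus omit $W$. By
Montel's theorem this domain lies in $F(f^k)=F(f)$. It contains the Fatou
component $\Omega$, so it equals $\Omega$. Finally, $w$ lies in
$W=\rs-\cl\Omega$.
\qed

\subsection{Proof of Theorem \ref{thm:main}}

Suppose first that $f$ is not conjugate to a polynomial. Then neither
critical value is fixed, since a fixed one would be its own only
preimage. By Proposition \ref{prop:standard}, every Fatou component is
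mapped by some iterate onto a component containing a periodic critical
value. By Theorem \ref{thm:key}, the latter is a Jordan domain.

If $F(f)$ is empty we are done, so let $v\in F(f)$ be a periodic critical
value. The only Fatou component with $v$ in its closure is the one
containing $v$, and by Theorem \ref{thm:key} that closure omits $w$. So
no Fatou component has both critical values in its closure. By Part 2 of
Proposition \ref{prop:preimages}, a Fatou component whose image is a
Jordan domain is then itself a Jordan domain. Induction gives the third
alternative.

Now suppose that $f$ is conjugate to a polynomial. There is one finite
critical point, so we may take $f(z)=z^d+c$. If $c=0$, then $J(f)$ is the
unit circle. For any $c$, the basin of infinity $\Omega$ is a completely
invariant Fatou component with boundary $J(f)$. The other Fatou
components are thus its holes, and they are Jordan domains by Proposition
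\ref{prop:holes}.

If $\Omega$ is a Jordan domain too, it has a single hole, which must be
mapped to itself. By Proposition \ref{prop:standard} this hole contains a
superattracting fixed point. That point can only be $0$, so $c=0$. Hence
the second alternative holds when $c\neq 0$. The three alternatives are
plainly exclusive.
\qed

\section{Examples}
\label{sec:examples}

The map $z^2-1$ shows the role of the condition $p\geq 2$. For $v=-1$ the
period is two, and Theorem \ref{thm:key} applies. For $v=\infty$ the
period is one. No hole is then occupied, so the argument of Section
\ref{sec:curves} cannot begin, and indeed the basin of infinity is not a
Jordan domain.

Nor can a third critical point be allowed. The critically finite cubic
\[
g(z)=\frac{(z+2)(z-1)^2}{\frac32 z-1}
\]
has critical points $0$, $1$ and $\infty$, and is not conjugate to a
polynomial. Pilgrim shows that its immediate basin of infinity is not a
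Jordan domain \cite[Section 5]{P}.

\end{document}
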